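# A Short Proof of the Oblivious Near-Neighbor Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsen, Malkin, Weinstein and Yeo state that statistically oblivious approximate near-neighbor search in $\{0,1\}^d$ needs query time $\Omega(d\log(n/m)/\log^2(t_uw))$. For $d=\Theta(\log n)$, the setting of their $\tilde\Omega(\log^2 n)$ bound, we prove this with two short lemmas and no information theory. The proof also allows constant error and computational obliviousness, and it avoids an incorrect entropy lemma in the original argument. For $d=\omega(\log n)$ we fall short of the stated theorem: we prove it in half a page, but only under a hypothesis of the kind that lemma was meant to supply.

## 1. Model and results

**Model.** We use the oblivious cell-probe model [LN18, LMWY20]. A server holds at most $2^w$ cells of $w$ bits. A client keeps $m\ge1$ bits between operations and has free access to a finite random string $R$. Only probes to cells are charged. An insertion makes at most $t_u$ probes, and a query makes at most $t_q$ probes in expectation over $R$.

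The *view* lists the addresses probed by each operation. A data structure is *$\delta$-oblivious* if the views of any two equally long operation sequences are within total variation distance $\delta$.

In the *$(c,r)$-ANN problem*, points of $\{0,1\}^d$ are inserted online. If exactly one stored point is within Hamming distance $r$ of a query, the answer must be a stored point within distance $cr$. If no stored point is within distance $cr$, the answer must be $\bot$. These requirements are implied by the usual definition and by that of [LMWY20]. We only use sequences of $n$ insertions followed by one query.

**Previous work.** For static data structures with $S$ cells, Panigrahy, Talwar and Wieder [PTW08, PTW10] proved near-logarithmic bounds by cell sampling. Wang and Yin [WY14, Yin16] proved $\Omega(d/\log(Sw/nd))$ for structures that never err.

The best known dynamic oblivious bound is Theorem 3.1 of [LMWY20]. It states that for $d=\Omega(\log n)$ with a large enough constant, $m=o(n)$, some constant $c$ and some $r=\Theta(d)$, every always-correct $(1/\log^2 n)$-oblivious structure satisfies

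$$t_q=\Omega\!\left(\frac{d\,\log(n/m)}{\log^2(t_uw)}\right).\tag{1}$$

We know of no later proof. The original uses eight lemmas, including Harper's theorem, a reverse Pinsker inequality and two encoding protocols. It assigns each epoch its own subcube and applies obliviousness in two different ways.

**What is new.** Throughout, $c\ge1$ and $0<\varepsilon\le 1/(16c)$ are arbitrary constants, $n$ is sufficiently large, logarithms are binary, and

$$d\ge16\log n,\qquad r=2\varepsilon d,\qquad m\le n,\qquad \beta:=t_uw\ge2 .$$

> **Theorem 1.** Every $\frac12$-oblivious data structure for $(c,r)$-ANN that errs with probability at most $\frac13$ on each query has
> $$t_q=\Omega\!\left(\frac{\log n\cdot\log(n/m)}{\log^2(t_uw)}\right).$$

For $d=\Theta(\log n)$ this is (1), for all $m$, $w$ and $t_u$, under weaker hypotheses. Considering whether $t_u\ge\log^2n$ also gives the per-operation form in [LMWY20, Theorem 1.1]:

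$$\max(t_u,t_q)=\Omega\big(\log n\cdot\log(n/m)/\log^2(w\log n)\big).$$

The proof inserts uniformly random points. Its only tools are Hoeffding's inequality and hypercontractivity, which takes the place of Harper's theorem. Obliviousness is used once, against an efficient test, so computational obliviousness suffices.

**What is not proved.** For $d=\omega(\log n)$ we do not derive (1) from obliviousness alone. Section 4 shows that (1) then needs a restriction on $w$. It also shows that, for every $d$, the original proof conditions on $R$ in a way that obliviousness does not justify. Theorem 2 proves (1) for all $d$, provided $w\le\sqrt{mn}$ and that conditioning is harmless. This includes the case where insertions stay oblivious to an adversary who sees $R$.

**The idea and its sources.** We combine epochs [FS89] with cell sampling, as in [Lar12]. As in [LN18, PY19, LMWY20], obliviousness lets us use a different query distribution for each epoch.

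The standard obstacle is that a query simulated on a partly restored memory cannot tell when it reads a stale cell. See [LWY18, Ko26] for other approaches to this obstacle. Our observation is that the simulation need not be able to tell. *Up to and including its first stale probe, the simulated query probes the true addresses.* This is enough to run the round-by-round sampling and "shattering" argument of [PTW08, PTW10], which we prove here in the form we need.

## 2. Tools and epochs

Let $\mu$ be the uniform measure on $\{0,1\}^d$. Let $\nu_x$ be the law of $x$ with each bit flipped independently with probability $\varepsilon$.

**Hoeffding's inequality** [Hoe63]. Let $Y$ be a constant plus a sum of independent variables with ranges $[0,y_a]$. Then $\Pr[Y\le \mathbb EY-s]$ and $\Pr[Y\ge \mathbb EY+s]$ are each at most $\exp(-2s^2/\sum_a y_a^2)$.

**Hypercontractivity** [Bon70; O'D14, Chapter 9]. Let $\rho=1-2\varepsilon$ and $T_\rho f(x)=\mathbb E_{q\sim\nu_x}f(q)$. Then $\|T_\rho f\|_2\le\|f\|_{1+\rho^2}$, with norms taken under $\mu$. Since $2/(1+\rho^2)\ge1+2\varepsilon$, every $A\subseteq\{0,1\}^d$ satisfies

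$$\mathbb E_{x\sim\mu}\big[\nu_x(A)^2\big]\le\mu(A)^{1+2\varepsilon}.\tag{2}$$

**The input.** Insert independent uniform points $x_n,\dots,x_1$, with $x_1$ last. Call points *separated* if their pairwise distances exceed $d/4$, which is at least $2cr$. By Hoeffding, $n+1$ uniform points fail to be separated with probability at most $n^2e^{-d/8}=o(1)$.

**Epochs.** Let $N_i=\lfloor n/\beta^i\rfloor$. Epoch $i$ consists of the insertions of $x_j$ with $N_{i+1}<j\le N_i$. We use the epochs $0\le i<k$, where

$$k=1+\left\lfloor\frac{\log(n/m)}{2\log\beta}\right\rfloor .$$

For these epochs, $N_i\ge\lfloor\sqrt{mn}\rfloor\ge\max(m,\lfloor\sqrt n\rfloor)$.

Let $C_i$ be the set of addresses whose last probe before the query occurs in epoch $i$. These sets are disjoint, and $|C_i|\le N_it_u$. The insertions after epoch $i$ probe at most $N_{i+1}t_u\le N_i/w$ cells.

## 3. Proof of Theorem 1

Set

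$$\theta=n^{-\varepsilon/10},\qquad t=\left\lfloor\frac{\log(1/\theta)}{200\log\beta}\right\rfloor .$$

Fix an epoch $i<k$ and write $N=N_i$ and $C=C_i$. For the two lemmas, also fix $R$ and $x_{N+1},\dots,x_n$. This fixes the server memory $M$ at the start of the epoch, while $x_1,\dots,x_N$ remain independent and uniform.

A *state* consists of the client's bits and the contents of all cells. A *sketch* is any state whose server memory differs from $M$ in at most $4N/w$ cells. There are at most

$$2^m\sum_{s\le 4N/w}2^{2ws}\le2^{10N}$$

sketches.

Given a state $\sigma$, run each query separately from $\sigma$. Abort a run if it attempts more than $1/\theta$ probes or its next step is undefined. Let $A_a$ be the set of queries that probe address $a$, and let $O_x$ be the set of queries that output $x$. Then $\sum_a\mu(A_a)\le1/\theta$.

Call $a$ *popular* for $\sigma$ if $\mu(A_a)>n^{-1/4}$. At most $n^{1/4}/\theta$ addresses are popular. Say that $\sigma$ **exposes** a point $x$ if

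$$\nu_x(O_x)\ge\theta,\qquad\text{or}\qquad \nu_x(A_a)\ge\theta\ \text{ for some unpopular }a.$$

> **Lemma A.** With probability at least $1-2^{-N}$, every sketch exposes $x_j$ for at most $h:=12N/\log(1/\theta)$ indices $j\le N$.

*Proof.* Fix a sketch and let $x\sim\mu$. The sets $O_x$ are disjoint, and $\nu_x$ gives each query mass at most $(1-\varepsilon)^d$. Hence $\mathbb E\,\nu_x(O_x)\le(1-\varepsilon)^d\le\theta^3$. By (2),

$$\mathbb E\sum_{a\text{ unpopular}}\nu_x(A_a)^2\le n^{-\varepsilon/2}\sum_a\mu(A_a)\le\theta^4 .$$

By Markov's inequality, $x$ is exposed with probability at most $2\theta^2\le\theta$. A union bound over sketches and sets of indices bounds the failure probability by $2^{10N}\cdot2^N\cdot\theta^h=2^{-N}$. ∎

The *true run* of a query is its run from the actual state after all $n$ insertions. Let $G_j$ be the set of queries whose true run outputs $x_j$, makes at most $1/\theta$ probes, and probes at most $t$ distinct cells of $C$. Call an index $j\le N$ **easy** if $\nu_{x_j}(G_j)\ge1/100$.

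> **Lemma B.** For every $x_1,\dots,x_N$, there are at most $t+1$ sketches that together expose $x_j$ for all easy $j$.

*Proof.* If $w<t$, then $w2^w\le4^t\le N$. The actual state is then itself a sketch, and it exposes $x_j$ for every easy $j$. So assume $t\le w$.

We construct sets of *stale* cells $C=U_0\supseteq U_1\supseteq\dots\supseteq U_t$, removing at most $3N/(tw)$ cells in each round. Let $\sigma_\ell$ be the actual state with the cells of $U_\ell$ reset to their contents in $M$. Its server memory differs from $M$ only on $C\setminus U_\ell$ and on the at most $N/w$ cells probed after the epoch. So $\sigma_\ell$ is a sketch.

Let $G_{j,\ell}$ be the set of queries in $G_j$ whose true run probes at most $t-\ell$ distinct cells of $U_\ell$. Put $g_0=1/100$. For $\ell<t$, put $g_{\ell+1}=pg_\ell/2$, where $p=1/(t\beta)$. Since $2t\beta\le\beta^3$, every $g_\ell$ is at least $\beta^{-3t}/100\ge\theta^{1/3}$. We maintain the following invariant.

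> $(\ast)$ If $j$ is easy and none of $\sigma_0,\dots,\sigma_{\ell-1}$ exposes $x_j$, then $\nu_{x_j}(G_{j,\ell})\ge g_\ell$.

For $\ell=0$ this is the definition of easy. For $\ell=t$ it proves the lemma. Indeed, queries in $G_{j,t}$ never touch $U_t$, so they output $x_j$ when run from $\sigma_t$, and $g_t\ge\theta$.

Now let $\ell<t$. Form $U_{\ell+1}$ from $U_\ell$ by removing every cell that is popular for $\sigma_\ell$, and every other cell independently with probability $p$.

*Few cells are removed.* Since $1\le t\le w$, we have $tw\le\beta^2\le1/\theta$. So there are at most $n^{1/4}/\theta\le N/(tw)$ popular cells. The expected number of other cells removed is at most $pNt_u=N/(tw)$. With probability at least $1/2$, the total is therefore at most $3N/(tw)$.

*The invariant persists.* Take an easy $j$ such that none of $\sigma_0,\dots,\sigma_\ell$ exposes $x_j$. Classify the queries in $G_{j,\ell}$ by the first cell of $U_\ell$ that their true run probes. Let $y_a$ be the $\nu_{x_j}$-mass of the class of cell $a$, and let $y_\varnothing$ be the mass of those that probe no such cell. Then

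$$\nu_{x_j}(G_{j,\ell+1})\ \ge\ Y:=y_\varnothing+\sum_{a\text{ removed}}y_a,\qquad \mathbb EY\ge pg_\ell=2g_{\ell+1}.$$

The true run and the run from $\sigma_\ell$ coincide until they first probe $U_\ell$. So a query in the class of $a$ also probes $a$ when run from $\sigma_\ell$. As $\sigma_\ell$ does not expose $x_j$, we get $y_a<\theta$ for every unpopular $a$.

Only the unpopular cells contribute random terms to $Y$, and for them $\sum y_a^2\le\theta$. Hoeffding gives

$$\Pr[Y<g_{\ell+1}]\le\exp(-2g_{\ell+1}^2/\theta)\le\exp(-2\theta^{-1/3})<\frac1{2n}.$$

By a union bound over $j$, some outcome meets the size bound and satisfies $(\ast)$ for $\ell+1$. ∎

**Finishing the proof.** We may assume $t_q\le\log^2n$, since otherwise the theorem holds. Choose $j\le N$ uniformly and $q\sim\nu_{x_j}$. Apply the two lemmas and average over $R$ and the older points:

$$\Pr[q\in G_j]\le2^{-N}+\frac{12(t+1)}{\log(1/\theta)}+\frac1{100}\le0.07+o(1).$$

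With probability $1-o(1)$, the stored points are separated and, by Hoeffding, $q$ is within distance $r$ of $x_j$. Then $x_j$ is the only correct answer. So the query outputs $x_j$ with probability at least $2/3-o(1)$. It makes more than $1/\theta$ probes with probability at most $\theta t_q=o(1)$. Therefore the event

$$E_i=\{\text{the query probes more than } t\text{ distinct cells of }C_i\}$$

has probability at least $2/3-0.07-o(1)\ge0.55$.

The event $E_i$ is determined by the view, and the operations were chosen independently of $R$. By obliviousness, $E_i$ still has probability at least $0.05$ when $q$ is replaced by the fixed query $0^d$. This holds for every $i<k$, and the sets $C_i$ are disjoint. Hence

$$t_q\ \ge\ 0.05\,k\,(t+1)\ =\ \Omega\!\left(\frac{\log(n/m)}{\log\beta}\cdot\frac{\log n}{\log\beta}\right).\qquad\blacksquare$$

The event $E_i$ can be tested in time polynomial in the length of the view, so computational obliviousness is enough. Only the final query has to be hidden.

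## 4. Larger dimensions

### 4.1 Two problems with the original

**The statement needs a bound on $w$.** With $w=2nd$, one cell holds the whole data set. Reading and rewriting it in every operation is perfectly oblivious and gives $t_u=t_q=2$ with $m=1$. Yet the right side of (1) is then unbounded whenever $d/\log n\to\infty$. So (1) can hold for all word sizes only when $d=O(\log n)$, the range covered by Theorem 1. This example is degenerate and says nothing about small words.

**The entropy lemma is false.** Lemma 3.8 of [LMWY20] asserts that an epoch's points keep almost full entropy given $R$, the other points, and the addresses last written in the epoch. Its proof drops the conditioning on $R$ because $R$ is independent of the points. But they need not be independent once the addresses are given.

For a counterexample, take any oblivious structure and add fresh cells indexed by triples $(j,s,b)$. Let operation $j$, with argument $x$, also write to cell $(j,s,x[s]\oplus R_{j,s})$ for each $s\le d$. Here the $R_{j,s}$ are otherwise unused random bits.

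This is a one-time pad, so obliviousness is unchanged, and it costs only $d$ extra probes per operation. However, $R$ and the written addresses now determine the epoch's points. The entropy in that lemma is zero.

### 4.2 All dimensions, when the addresses leak little

Let $Z_i$ consist of $R$ and all points outside epoch $i$, and put $\gamma=\varepsilon^2/20$. Since $C_i$ is a function of $Z_i$ and the epoch's points, $H(C_i\mid Z_i)$ is exactly the entropy those points lose when $C_i$ is revealed. So hypothesis (3) below is a weak analogue, for uniform points, of the conclusion of Lemma 3.8.

> **Theorem 2.** Let $w\le\sqrt{mn}$. An always-correct data structure for $(c,r)$-ANN satisfies (1), for every $d\ge16\log n$, provided that
> $$H(C_i\mid Z_i)\le\gamma N_id\qquad\text{for all }i<k.\tag{3}$$
> In particular, (1) holds if sequences of insertions are $(\gamma/2)$-oblivious when $R$ is included in the view.

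We use McDiarmid's inequality [McD89]. If $f:\{0,1\}^d\to\mathbb R$ changes by at most 1 when one bit is flipped, then $\mu(f\le\mathbb Ef-s)$ and $\mu(f\ge\mathbb Ef+s)$ are each at most $e^{-2s^2/d}$.

*Proof.* We first check the last sentence of the theorem. Given $R$, the view is deterministic. So replacing the epoch's points by fixed ones changes $C_i$ with probability at most $\gamma/2$. Given $Z_i$, the set $C_i$ takes at most $2^{N_id}$ values. Hence $H(C_i\mid Z_i)\le1+\gamma N_id/2$, which implies (3).

Now assume (3) and put $t=\lfloor\gamma d/\log\beta\rfloor$. It suffices to show that a uniform query probes more than $(t+1)/4$ cells of each $C_i$ in expectation, since summing over $i<k$ gives (1). Suppose this fails for some $i$, and drop the subscript.

Call a query *cheap* if it answers $\bot$ and probes at most $t$ cells of $C$. With probability at least $3/4-o(1)\ge2/3$, the stored points are separated and a uniform query is cheap. Let $E$ be the event that the stored points are separated and at least half of all queries are cheap. Then $\Pr[E]\ge1/3$.

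Suppose $E$ holds, and sample $T\subseteq C$ by keeping each cell independently with probability $1/\beta$. Consider a cheap query. With probability at least $\beta^{-t}/2$, the sample contains all cells of $C$ that it probes and at most $2N/w$ others. So we can fix a set $T$ with $|T|\le2N/w+t$ such that

$$Q=\{q:\ q\text{ answers }\bot\text{ without probing }C\setminus T\}$$

has measure at least $\beta^{-t}/4>e^{-2\varepsilon^2d}$.

Let $\sigma$ record the client's bits, together with the addresses and contents of $T$ and of the cells probed after the epoch. If $E$ fails, let $\sigma$ be a special symbol. Since $m,w\le N$,

$$H(\sigma)\le7N+2tw+2\le3\gamma Nd.$$

On $E$, the triple $(Z,C,\sigma)$ determines $Q$: simulate each query until it halts or probes $C\setminus T$. By correctness and separation, every stored point is at distance more than $r=2\varepsilon d$ from $Q$.

Apply McDiarmid's inequality to $f=\operatorname{dist}(\cdot,Q)$. The lower tail gives $\mathbb Ef\le\varepsilon d$. The upper tail then gives $\mu(f>r)\le2^{-2\varepsilon^2d}$.

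Let $X$ be the sequence of the epoch's points. There are at least $N/2$ of them, and they are uniform and independent given $Z$. On $E$, they all lie in the set $\{f>r\}$, which is determined by $(Z,C,\sigma)$. Therefore

$$\frac13\cdot\frac N2\cdot2\varepsilon^2d\ \le\ I(X;C,\sigma\mid Z)\ \le\ H(C\mid Z)+H(\sigma)\ \le\ 4\gamma Nd=\frac{\varepsilon^2Nd}{5},$$

a contradiction. ∎

The implication from (3) to (1) holds verbatim if $C_i$ is defined by last writes, as in [LMWY20], instead of last probes. We do not know whether (1) follows from obliviousness alone when $d=\omega(\log n)$, $w$ is small and $R$ is secret.
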